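\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
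\begin{center}
{\Large\bf Two-sided Gaussian bounds for wave equations\\
with space-dependent damping and their applications\\[3pt]
to pointwise diffusion phenomena}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.}
We develop a pointwise theory for the equation
\[
\pa_t^2u-\Delta u+a(x)\pa_tu=0,\qquad (x,t)\in\R^N\times(0,\infty),
\]
where $N\ge1$ and $a$ is any measurable function comparable to $\lr{x}^{-\alpha}$, $0\le\alpha<1$.
Up to an exponentially damped remainder, the solution operator has a positive kernel with two-sided Gaussian bounds in a cone $|x-y|\le c_0t$. We also estimate the ratio of this kernel to the heat kernel of
$a(x)\pa_tv=\Delta v$.
The first application is a Nishihara-type decomposition with $L^p$-$L^q$ estimates for all $1\le p\le q\le\infty$.
The second concerns regular compactly supported data of positive mass. For large $t$ the solution is positive in a cone $|x|\le\delta t$, and $u/v\to1$ uniformly in $|x|=o(t^{3/(4-\alpha)})$. The exponent $3/(4-\alpha)$ is optimal for every such damping.
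\end{quote}

\section{Introduction}

We study the pointwise behavior of solutions to
\begin{equation}\label{dw}
\begin{cases}
\pa_t^2u(x,t)-\Delta u(x,t)+a(x)\pa_tu(x,t)=0,&(x,t)\in\R^N\times(0,\infty),\\
u(x,0)=u_0(x),\quad \pa_tu(x,0)=u_1(x),&x\in\R^N,
\end{cases}
\end{equation}
where $N\ge1$ and $(u_0,u_1)\in H^1\times L^2$. The damping $a$ is measurable and satisfies
\begin{equation}\label{ass}
a_1\lr{x}^{-\alpha}\le a(x)\le a_2\lr{x}^{-\alpha},\qquad \lr{x}=\sqrt{1+|x|^2},
\end{equation}
for some $\alpha\in[0,1)$ and $a_1,a_2>0$. It need not be continuous or radial, and $|x|^\alpha a(x)$ need not have a limit.

The diffusion phenomenon is the approximation of $u$, for large $t$, by the solution of
\begin{equation}\label{heat}
a(x)\pa_tv-\Delta v=0,\qquad v(x,0)=u_0(x)+a(x)^{-1}u_1(x).
\end{equation}
Put $d\mu=a\,dx$, let $L$ be the Friedrichs realization of $a^{-1}\Delta$ in $L^2_{d\mu}$, and let $h(t;x,y)$ be the kernel of $e^{tL}$ with respect to $\mu$. Thus
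\[
v(x,t)=\int h(t;x,y)\big(u_1+au_0\big)(y)\,dy.
\]

For $a\equiv1$, the $L^p$-$L^q$ theory goes back to Matsumura \cite{Ma}. Nishihara \cite{Ni} split $u$ in three dimensions into the heat flow, an exponentially damped wave, and an error which decays faster than the heat flow in all $L^p$-$L^q$ norms. Other dimensions were treated by Marcati--Nishihara \cite{MN}, Hosono--Ogawa \cite{HO} and Narazaki \cite{Na}; see also \cite{IIOW}. Sakata--Wakasugi \cite{SaWa} used such a decomposition to study the shape of solutions. These results rest on the Fourier transform or on explicit formulas.

For variable $a$ the available methods are Hilbert space methods. Todorova--Yordanov \cite{TY} proved weighted energy estimates, and higher order energies were studied in \cite{RTY09}. The diffusion phenomenon in $L^2$ was obtained by Wakasugi \cite{Wa} and Sobajima--Wakasugi \cite{SW16,SW19}. In \cite{SW}, which is our starting point, Sobajima and Wakasugi constructed supersolutions of \eqref{heat} and used them as weights in the energy method. This covers smooth $a$ for which $|x|^\alpha a(x)$ has a positive limit. Asymptotic expansions followed in \cite{SW23}. For spectral and operator-theoretic approaches see \cite{RTY16,Nis,JR} and the recent papers \cite{AGRS,KLT}.

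Estimates of this kind do not give the sign of $u$, a pointwise lower bound, or the behavior of $u/v$ where $v$ is small. For \eqref{heat}, signs and pointwise bounds come from the maximum principle, which \eqref{dw} lacks. As far as we know, neither Nishihara's decomposition nor two-sided pointwise bounds have been established for space-dependent damping, even when $a$ is smooth and radial. Our aim is to prove both under \eqref{ass} alone.

The statements use the following quantities.

\begin{definition}
For $x,y\in\R^N$ and $t>0$, set
\begin{gather*}
d(x,y)=\big|\lr{x}^{-\alpha/2}x-\lr{y}^{-\alpha/2}y\big|,\qquad
\rho(y,t)=\lr{y}+t^{\frac1{2-\alpha}},\\
\ell(y,t)=t^{1/2}\rho(y,t)^{\alpha/2},\qquad V(y,t)=t\,\ell(y,t)^{N-2},\\
\sigma=\sigma(t;x,y)=1+\frac{d(x,y)^2}{t},\qquad
\cE=\cE(t;x,y)=\frac{\big(\lr{x}+\rho(y,t)\big)^\alpha}{t}\,\sigma^2 .
\end{gather*}
\end{definition}

Here $\ell(y,t)$ is the distance which heat travels from $y$ in time $t$, and $V(y,t)$ is comparable to the $\mu$-measure of the region it reaches. Throughout we put
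\[
f=|u_0|+a^{-1}|u_1|
\]
and assume $f\in L^2_{d\mu}$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Assume \eqref{ass}. There exist constants $c_0\in(0,1)$ and $c,C>0$, depending only on $N,\alpha,a_1,a_2$, and for each $t\ge1$ kernels $K(t;x,y)$ and $\widetilde K(t;x,y)$ vanishing outside
\[
\Lambda_t=\{(x,y)\;;\;|x-y|\le c_0t,\ \lr{y}^\alpha\le c_0t\},
\]
with the following properties.
\begin{itemize}
\item[\rm(i)] For almost every $(x,y)\in\Lambda_t$,
\begin{gather}
\frac{c}{V(y,t)}\,e^{-Cd(x,y)^2/t}\le K(t;x,y)\le \frac{C}{V(y,t)}\,e^{-cd(x,y)^2/t},\label{K.gauss}\\
\left|\log\frac{K(t;x,y)}{h(t;x,y)}\right|\le C\cE,\qquad
|\widetilde K(t;x,y)|\le \frac{C\sigma}{t}K(t;x,y).\label{K.ratio}
\end{gather}
\item[\rm(ii)] Every solution of \eqref{dw} can be written as
\begin{equation}\label{decomp}
u(x,t)=\int K(t;x,y)(u_1+au_0)(y)\,dy+\int\widetilde K(t;x,y)u_0(y)\,dy+w(x,t),
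\end{equation}
where
\begin{equation}\label{w.L2}
\|w(t)\|_{L^2_{d\mu}}\le C\Big\|\exp\Big(-\frac{ct}{(t+\lr{\cdot})^\alpha}\Big)f\Big\|_{L^2_{d\mu}}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The remainder $w$ contains the singularities of $u$. It is $O(e^{-ct})$ if $\alpha=0$, and $O(e^{-ct^{1-\alpha}})$ for compactly supported data. The condition $\lr{y}^\alpha\le c_0t$ says that the damping at $y$ has had time to act. Unlike in the constant coefficient theory, we give no explicit formula for $w$. We also treat only the whole space, whereas \cite{SW} includes exterior domains.
\end{remark}

The first application is the analogue of Nishihara's decomposition.

\begin{corollary}\label{cor:LpLq}
Put $\gamma_t(y)=\min\{1,t^{-1}\rho(y,t)^\alpha\}$. For $t\ge1$ one has, almost everywhere,
\begin{equation}\label{domination}
|u(t)-w(t)|\le Ce^{CtL}f,\qquad |u(t)-v(t)-w(t)|\le Ce^{CtL}[\gamma_tf].
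\end{equation}
If $N\ge2$ or $\alpha=0$, then for all $1\le p\le q\le\infty$,
\begin{align*}
\|u(t)-w(t)\|_{L^q_{d\mu}}&\le Ct^{-\frac{N-\alpha}{2-\alpha}(\frac1p-\frac1q)}\|f\|_{L^p_{d\mu}},\\
\|u(t)-v(t)-w(t)\|_{L^q_{d\mu}}&\le Ct^{-\frac{N-\alpha}{2-\alpha}(\frac1p-\frac1q)}\|\gamma_tf\|_{L^p_{d\mu}}.
\end{align*}
\end{corollary}

\begin{remark}
For $\alpha=0$ we have $\gamma_t=1/t$. Hence the decay rates of \cite{Ni,Na} hold for every measurable damping between two positive constants.
Moreover, \eqref{domination} is a comparison principle for \eqref{dw}. If $\overline U\ge0$ is a supersolution of \eqref{heat} with $\overline U(\cdot,0)\ge f$, then $e^{sL}f\le\overline U(\cdot,s)$, and so
\[
|u(x,t)-w(x,t)|\le C\,\overline U(x,Ct).
\]
In this way the supersolutions of \cite{SW} become pointwise barriers for damped waves.
\end{remark}

For the second application we need $w$ to be bounded. We impose a compatibility condition like the one in \cite{SW}.

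\begin{definition}\label{def:reg}
The pair $(u_0,u_1)$ is called \emph{regular} if it has compact support and the distributions $u_0,\dots,u_{N+3}$, defined successively by $u_{j+2}=\Delta u_j-au_{j+1}$, are bounded functions.
\end{definition}

Data in $C_c^\infty$ are regular if $a$ is smooth near their support. For general $a$, regular data are obtained by mollifying in time any solution with compactly supported data.

\begin{theorem}\label{thm:point}
Assume \eqref{ass}, let $(u_0,u_1)$ be regular, and put $M=\int(u_1+au_0)\,dx$. There exist positive constants $t_*,\delta,\delta',A_1,c,C$, which may depend on the data, such that the following hold.
\begin{itemize}
\item[\rm(i)] For $t\ge t_*$ and $x\in\R^N$,
\[
|u(x,t)|+t^{\frac{2(1-\alpha)}{2-\alpha}}|u(x,t)-v(x,t)|
\le Ct^{-\frac{N-\alpha}{2-\alpha}}e^{-c|x|^{2-\alpha}/t}.
\]
\item[\rm(ii)] If $M>0$, then for $t\ge t_*$ and $|x|\le\delta t$,
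\begin{gather}
u(x,t)\ge ct^{-\frac{N-\alpha}{2-\alpha}}e^{-C|x|^{2-\alpha}/t},\qquad v(x,t)>0,\label{u.lower}\\
\left|\log\frac{u(x,t)}{v(x,t)}\right|\le C\left(t^{-\frac{2(1-\alpha)}{2-\alpha}}+\frac{|x|^{4-\alpha}}{t^3}\right).\label{u.ratio}
\end{gather}
\item[\rm(iii)] If $M>0$, then for $t\ge A_1t_*$ and $|x|\le\delta't$,
\[
\min_{t/A_1\le s\le A_1t}\frac{u(x,s)}{v(x,s)}\le C\exp\left(-c\frac{|x|^{4-\alpha}}{t^3}\right).
\]
\end{itemize}
\end{theorem}

\begin{remark}
By (ii), $u/v\to1$ uniformly in $|x|\le\varrho(t)$ whenever $\varrho(t)=o(t^{3/(4-\alpha)})$. This region extends far beyond the diffusion scale $t^{1/(2-\alpha)}$. By (iii), the convergence fails for $\varrho(t)=Rt^{3/(4-\alpha)}$ with $R$ large, for every damping satisfying \eqref{ass}. Positivity nevertheless persists up to $|x|=\delta t$, although the data may change sign. The exponent $\frac{2(1-\alpha)}{2-\alpha}$ in (i) is the gain found in \cite{SW} in the $L^2_{d\mu}$ norm, where it comes with a logarithmic factor.
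\end{remark}

\begin{remark}
Upper and lower Gaussian bounds have different constants in the exponent. A perturbation argument based on them therefore gives positivity only for $d(x,y)^2\le ct\log t$. To reach a cone, we write the resolvent kernel as a sum over the paths of a random walk on spheres. Along one path the dependence on the spectral parameter is a product of many nearly probabilistic factors. The inverse Laplace transform of each typical path is then positive, by the saddle point method.

The tools are classical: the walk on spheres \cite{Mu}, conditioned Brownian motion and the 3G inequality \cite{CZ}, Cram\'er's method for local limit theorems \cite{Pe}, and the Plancherel argument in the Gearhart--Pr\"uss theorem \cite{EN}. Path decompositions are combined with local limit theorems in Ornstein--Zernike theory \cite{CI}, and pointwise bounds by contour deformation appear in \cite{ZH}.
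\end{remark}

Section \ref{sec:pre} contains the geometry of \eqref{heat} and the analysis of one step of the walk. The kernel is constructed in Section \ref{sec:con} and compared with $h$ in Section \ref{sec:comp}, where Theorem \ref{thm:main} is proved. Sections \ref{sec:Lp} and \ref{sec:point} contain the two applications.

\section{Preliminaries}\label{sec:pre}

Until Section \ref{sec:point}, the constants $c,C$ and those implicit in $\asymp$ depend only on $N,\alpha,a_1,a_2$. Statements on kernels are meant for almost every $(x,y)$.

\subsection{The heat kernel}

The map $x\mapsto\lr{x}^{-\alpha/2}x$ is a diffeomorphism of $\R^N$. Its Jacobian matrix is symmetric, with eigenvalues comparable to $\lr{x}^{-\alpha/2}$. Hence
\begin{equation}\label{dist}
d(x,y)\asymp\frac{|x-y|}{(\lr{x}+\lr{y})^{\alpha/2}},\qquad
\lr{x}\le C\big(\lr{y}+d(x,y)^{\frac2{2-\alpha}}\big).
\end{equation}
Let $B_\tau(x)$ denote the Euclidean ball with center $x$ and radius $\ell(x,\tau)$.

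\begin{lemma}\label{lem:geo}
Let $\tau>0$, $B=B_\tau(x)$ and $\ell=\ell(x,\tau)$.
\begin{itemize}
\item[\rm(i)] $B_{c\tau}(x)\subset\{d(x,\cdot)<\sqrt\tau\}\subset B_{C\tau}(x)$. If $d(x,y)\le C\sqrt\tau$, then $\ell(y,\tau)\asymp\ell$.
\item[\rm(ii)] $c\tau\ell^{-2}\le\essinf_Ba\le\big(|B|^{-1}\int_Ba^N\big)^{1/N}\le C\tau\ell^{-2}$.
\item[\rm(iii)] $\mu(B)\asymp V(x,\tau)$, and $V(x,\tau)\le V(x,n\tau)\le n^NV(x,\tau)$ for $n\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\tau^{1/(2-\alpha)}\le\ell\le\rho(x,\tau)$, we have $\lr{x}+\ell\asymp\rho(x,\tau)$. Thus $\tau\ell^{-2}\asymp(\lr{x}+\ell)^{-\alpha}$.
Assertion (i) follows from \eqref{dist}, by treating the cases $\lr{x}\ge\tau^{1/(2-\alpha)}$ and $\lr{x}<\tau^{1/(2-\alpha)}$ separately.
If $\ell\le\max\{1,|x|/2\}$, then $a\asymp\lr{x}^{-\alpha}$ on $B$. Otherwise $B\subset B(0,3\ell)$ and $\int_Ba^N\le C\ell^{N-\alpha N}$, because $\alpha<1$. This gives (ii). Finally, (iii) follows from (ii) and the definition of $V$.
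\end{proof}

\begin{lemma}\label{lem:heat}
The kernel $h$ is continuous, and for all $t>0$ and $x,y\in\R^N$,
\begin{equation}\label{h.gauss}
\frac{c}{V(y,t)}e^{-Cd(x,y)^2/t}\le h(t;x,y)\le\frac{C}{V(y,t)}e^{-cd(x,y)^2/t}.
\end{equation}
\end{lemma}
\begin{proof}
We use the following theorem of Sturm \cite{St2,St3}. Suppose that the intrinsic distance of a strongly local regular Dirichlet form is complete and induces the given topology. If volume doubling and the scale-invariant Poincar\'e inequality hold, then the heat kernel is continuous and has two-sided Gaussian bounds in terms of this distance and of the measure of balls of radius $\sqrt t$. In the Poincar\'e inequality, the ball on the right-hand side may be enlarged by a fixed factor.

For the form $\int|\nabla\phi|^2dx$ on $L^2_{d\mu}$, the intrinsic distance is comparable to $d$. Doubling follows from Lemma \ref{lem:geo} (i) and (iii). For $B=B_\tau(x)$, Lemma \ref{lem:geo} (ii) and the Sobolev--Poincar\'e inequality give
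\[
\int_B|\phi-\phi_B|^2d\mu\le\|a\|_{L^N(B)}\|\phi-\phi_B\|_{L^{2N/(N-1)}(B)}^2\le C\tau\int_B|\nabla\phi|^2dx ,
\]
where $\phi_B$ is the Lebesgue mean. By Lemma \ref{lem:geo} (i), this is the required inequality.
\end{proof}

\subsection{Conditioned Brownian motion in a ball}

Let $\omega\ge0$ be bounded and measurable. Fix $x$ and $\tau$, and let $G$ be the Green function of $-\Delta$ in $B=B_\tau(x)$. For $\xi\in B\setminus\{x\}$ put $H=G(\cdot,\xi)$. For $\xi\in\pa B$ let $H$ be the Poisson kernel with pole $\xi$.

Let $Z$ be the Brownian motion with generator $\Delta$, started at $x$ and conditioned by Doob's transform with $H$. Denote its lifetime by $\mathsf e$, and put
\begin{gather*}
\mathsf T=\frac1\tau\int_0^{\mathsf e}a(Z_s)\,ds,\qquad
\mathsf S=\frac1{\tau^2}\int_0^{\mathsf e}\omega(Z_s)\,ds,\qquad
\ep(x)=\frac1\tau\esssup_B\frac\omega a,\\
q(z;x,\xi)=\Ex\,e^{-z\mathsf T-z^2\mathsf S}.
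\end{gather*}
Then $0\le\mathsf S\le\ep(x)\mathsf T$. A superscript $0$ will always indicate the case $\omega=0$.

By the Feynman--Kac formula \cite[Chapters 5--7]{CZ}, for $z>0$ the number $H(x)q(z;x,\xi)$ is the value at $(x,\xi)$ of the Green function, or of the Poisson kernel, of $-\Delta+Q$ in $B$. Here
\[
Q=z\tau^{-1}a+z^2\tau^{-2}\omega .
\]

\begin{lemma}\label{lem:step}
There exist $r,\theta,\ep_0\in(0,1/8)$ and $c_1>0$ such that the following hold whenever $\ep(x)\le\ep_0$.
\begin{itemize}
\item[\rm(i)] The functions $\varphi=\log q$ and $\varphi^0=\log q^0$ are holomorphic and bounded by $C$ in $|z|<8r$, and real for real $z$. They satisfy $\varphi(0)=0$, $\varphi'(0)=(\varphi^0)'(0)\le0$ and $|\varphi-\varphi^0|\le C\ep(x)$.
\item[\rm(ii)] If $\xi\in\pa B$, then $\re\varphi'\le-c_1$ and $\re\varphi''\ge c_1$ in $|z|\le4r$. Moreover, $\re\varphi\le-c_1$ in
\[
\cS=\{z\;;\;r/2\le|z|\le4r,\ \re z\ge-2\theta|z|\}.
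\]
\item[\rm(iii)] If $\xi\in B$, then $G(x,\xi)q(z;x,\xi)$ is the sum of a polynomial in $z$ of degree at most $2N-2$ and a holomorphic function $F$. In $|z|<8r$ one has $|F|\le C\ell^{2-N}$ and $|F-F^0|\le C\ep(x)\ell^{2-N}$, where $\ell=\ell(x,\tau)$.
\end{itemize}
\end{lemma}
\begin{proof}
The 3G inequality for the unit ball \cite[Chapters 5 and 6]{CZ} states that
\[
\frac{G(x',x'')H(x'')}{H(x')}\le C\big(g(x'-x'')+g(x''-\xi)\big).
\]
Here $g(x)=|x|^{2-N}$ for $N\ge3$ and $g(x)=\log(4/|x|)$ for $N=2$. For $N=1$ it holds with $g=1$, by the explicit formula for $G$. In all cases $g\in L^{N/(N-1)}_{\rm loc}$.

Define $\mathcal G\phi=\tau^{-1}H^{-1}G(aH\phi)$, where $G$ also denotes the Green operator. By scaling and Lemma \ref{lem:geo} (ii), $\mathcal G1\le C$. Kac's moment formula gives
\[
\Ex\,\mathsf T^j=j!\,(\mathcal G^j1)(x)\le j!\,C^j.
\]
Hence, if $\ep(x)\le1$, then on a fixed disc around $0$ we have $|q-1|\le1/2$ and $|q-q^0|\le C\ep(x)$. This proves (i).

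Let $\xi\in\pa B$, and let $B'$ be the concentric ball of half the radius. For $x',x''\in B'$ we have $G(x',x'')\ge c\ell^{2-N}$ and $H(x'')\ge cH(x')$. Therefore $\mathcal G1_{B'}\ge c$ on $B'$, and $\Ex\,\mathsf T^j\ge j!\,c^j$. In particular $\Ex\,\mathsf T\ge c$. For a fixed large $j$ we also get $\Ex|\mathsf T-\Ex\,\mathsf T|^j\ge1$. Thus
\[
1\le\operatorname{Var}(\mathsf T)\,\Ex|\mathsf T-\Ex\,\mathsf T|^{2j-2}\le C\operatorname{Var}(\mathsf T).
\]
So $(\varphi^0)'(0)\le-c$ and $(\varphi^0)''(0)\ge c$. By (i) and Cauchy's estimates, the first two bounds in (ii) hold if $r$ and $\ep_0$ are small.

These bounds imply $\re\varphi(s+i\eta)\le\varphi(s)-c_1\eta^2/2$, and $\varphi(s)\le-c_1s$ for $s\ge0$. Hence $\re\varphi\le-c$ on $\cS\cap\{\re z\ge0\}$. Since $\varphi'$ is bounded, the last bound in (ii) follows after choosing $\theta$ small and decreasing $c_1$.

For (iii) we use the series
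\[
G(x,\xi)q=\sum_{j\ge0}(-1)^j\big[(GQ)^jG(\cdot,\xi)\big](x).
\]
The terms with $j<N$ form the polynomial. On the unit ball, $G(\cdot,\xi)\in L^p$ for $1/p>1-2/N$. If $a\in L^N$, the map $\phi\mapsto G(a\phi)$ lowers $1/p$ by $1/N$ until $L^\infty$ is reached. By scaling, $(Ga)^NG(\cdot,\xi)\le C\tau^N\ell^{2-N}$. Together with $\mathcal G1\le C$ and $|Q|\le2|z|a/\tau$, this bounds the $j$-th term by $(C|z|)^j\ell^{2-N}$ for $j\ge N$. Since $|Q-Q^0|\le\ep(x)|z|a/\tau$, the difference of the $j$-th terms is at most $j\ep(x)(C|z|)^j\ell^{2-N}$. Summing over $j\ge N$, with $r$ small, gives (iii).
\end{proof}

\section{Construction of the kernel}\label{sec:con}

\subsection{Localization}

Let $\cD(t)g$ be the solution of \eqref{dw} with data $(0,g)$. Then
\begin{equation}\label{repr}
u(t)=\cD(t)(u_1+au_0)+\pa_t\cD(t)u_0,\qquad \|\pa_t^j\cD(t)g\|_{L^2}\le t^{1-j}\|g\|_{L^2}\quad(j=0,1),
\end{equation}
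and solutions propagate with speed at most one.

Fix $t\ge1$. Put $Y_0=\{|y|\le4t\}$ and $Y_0^*=\{|x|<8t\}$. For $i\ge1$ put
\[
Y_i=\{2^{i+1}t<|y|\le2^{i+2}t\},\qquad Y_i^*=\{2^it<|x|<2^{i+3}t\}.
\]
We fix $i$ and omit it from the notation. Define
\[
\kappa=\essinf_{Y^*}a,\qquad \beta=\kappa^{-1}\esssup_{Y^*}a,\qquad
\omega=\begin{cases}1&\text{on }Y^*,\\ a/\kappa&\text{elsewhere.}\end{cases}
\]
We have $\beta\le C$ for $i\ge1$, and $\beta\le Ct^\alpha$ for $i=0$. In both cases, for $y\in Y$ and $x\in\R^N$,
\begin{gather}
\kappa\asymp(t+\lr{y})^{-\alpha},\qquad \beta\le C(1+\kappa t)^{\frac\alpha{1-\alpha}},\label{kappa}\\
\frac{\omega(x)}{a(x)}\le\min\big\{\kappa^{-1},\,C(\lr{x}+\lr{y})^\alpha\big\}.\label{omega}
\end{gather}

Let $g\in L^2(Y)$. For $0\le s\le t$ the function $\cD(s)g$ is supported in $Y^*$, so it also solves
\[
\omega\pa_s^2u+a\pa_su-\Delta u=0.
\]
In $\mathcal H=L^2(\omega\,dx)$ this equation reads $u''+bu'+\mathcal Au=0$. The operator $\mathcal A=-\omega^{-1}\Delta$ is nonnegative and selfadjoint, and $b=a/\omega$ satisfies $\kappa\le b\le\beta\kappa$.

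The imaginary part of the quadratic form of $\lambda^2+\lambda b+\mathcal A$ is $(\im\lambda)\int(2\re\lambda+b)|\phi|^2\omega\,dx$. Hence $\cT(\lambda)=(\lambda^2+\lambda b+\mathcal A)^{-1}$ is holomorphic in $\{\re\lambda>-\kappa/4\}\setminus(-\infty,0]$, and there
\begin{equation}\label{T.bound}
\|\cT(\lambda)\|\le\frac{2}{\kappa|\im\lambda|}.
\end{equation}
We write
\[
R(\lambda)=\cT(\lambda)\omega^{-1}=(\lambda^2\omega+\lambda a-\Delta)^{-1},\qquad R^0(\lambda)=(\lambda a-\Delta)^{-1}.
\]
Their kernels are taken with respect to $dy$. For $\lambda>0$, the kernel of $R^0(\lambda)$ is the Laplace transform of $h$.

\subsection{Path expansion of the resolvent}

Given $\tau>0$, consider the walk with $X_0=x$ and $X_{m+1}$ uniformly distributed on $\pa B_\tau(X_m)$. Let $\pi_m=\pi_m^{x,y}$ be the law of $X=(X_0,\dots,X_m)$ multiplied by the value at $(X_m,y)$ of the Green function of $B_\tau(X_m)$. This value is zero if $y\notin B_\tau(X_m)$.

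\begin{lemma}\label{lem:path}
For $z>0$,
\begin{equation}\label{expansion}
R(z/\tau;x,y)=\sum_{m\ge0}\int q(z;X_m,y)\prod_{j=1}^mq(z;X_{j-1},X_j)\,d\pi_m(X).
\end{equation}
On the support of $\pi_m$ one has $d(X_j,y)\le C(m+1)\sqrt\tau$ for all $j$. For $m\ge1$, the total mass of $\pi_m$ is at most $C\ell(y,\tau)^{2-N}=C\tau/V(y,\tau)$.
\end{lemma}
\begin{proof}
For bounded $g\ge0$ with compact support,
\[
R(z/\tau)g(x)=\Ex_x\int_0^\infty\exp\Big(-\int_0^sQ(Z_{s'})\,ds'\Big)g(Z_s)\,ds,
\]
where $Z$ is now the free Brownian motion. Split the time integral at the successive exit times from the balls $B_\tau(X_m)$. These times tend to infinity, since the radii are at least $\sqrt\tau$. The strong Markov property gives \eqref{expansion}.

The bound on $d(X_j,y)$ follows from Lemma \ref{lem:geo} (i). The same lemma shows that the last two balls have radii comparable to $\ell=\ell(y,\tau)$. Therefore the Green function factor is at most $C|X_m-y|^{2-N}$, $C\log_+(C\ell/|X_m-y|)$ or $C\ell$, for $N\ge3$, $N=2$ or $N=1$ respectively. Its mean over the sphere $\pa B_\tau(X_{m-1})$ is at most $C\ell^{2-N}$.
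\end{proof}

Suppose that $\kappa\tau\ge1/\ep_0$. By \eqref{omega}, Lemma \ref{lem:step} applies to every step. The integrand in \eqref{expansion} is then $e^{\Phi_X(z)}$, where
\[
\Phi_X(z)=\sum_{j=1}^m\varphi(z;X_{j-1},X_j)+\varphi(z;X_m,y).
\]
We have
\begin{equation}\label{Phi}
|\Phi_X|\le C(m+1)\quad\text{in }|z|<8r,\qquad \re\Phi_X\le C-c_1m\quad\text{in }\cS.
\end{equation}
The same holds for $\Phi_X^0$, with no restriction on $\tau$. Put $D_X=\sup_{|z|\le4r}|\Phi_X-\Phi_X^0|$. For $y\in Y$, it follows from \eqref{dist}, \eqref{omega} and Lemma \ref{lem:path} that
\begin{equation}\label{DX}
D_X\le C\frac{m+1}{\tau}\min\Big\{\kappa^{-1},\,\rho\big(y,(m+1)^2\tau\big)^\alpha\Big\}
\le C(m+1)^3\frac{\rho(y,\tau)^\alpha}{\tau}.
\end{equation}
We shall repeatedly use the inequality
\begin{equation}\label{expdiff}
|e^{\Phi_X}-e^{\Phi_X^0}|\le D_X\max\{|e^{\Phi_X}|,|e^{\Phi_X^0}|\}.
\end{equation}

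From now on we fix
\[
k=2N+1,\qquad \lambda_1=r\ep_0\kappa,\qquad \Sigma=\{\lambda\ne0\;;\;\re\lambda\ge-\theta|\lambda|\}.
\]

\begin{lemma}\label{lem:res}
Let $j=0,1,2$, $\lambda\in\Sigma$, $|\lambda|\le\lambda_1$ and $s=1/|\lambda|$. The operator $\pa_\lambda^k(\lambda^jR(\lambda))$ has a kernel which is holomorphic in $\lambda$, and
\begin{align}
|\pa_\lambda^k(\lambda^jR)(\lambda;x,y)|&\le\frac{Cs^{k+1-j}}{V(y,s)}e^{-cd(x,y)/\sqrt s},\label{res1}\\
|\pa_\lambda^k(R-R^0)(\lambda;x,y)|&\le\frac{Cs^{k}\rho(y,s)^\alpha}{V(y,s)}\qquad(y\in Y).\label{res2}
\end{align}
For $R^0$, the estimate \eqref{res1} holds in all of $\Sigma$.
\end{lemma}
\begin{proof}
Choose $\tau\in2^{\mathbb Z}$ with $r\le|\lambda|\tau<2r$. Then $\kappa\tau\ge1/\ep_0$, and a disc of fixed radius around $\tau\lambda$ lies in $\cS$. By \eqref{Phi}, the series \eqref{expansion} converges uniformly in $\cS$. By analytic continuation from $z>0$, it represents $R(z/\tau)$ there. For the same reason, the series for different dyadic $\tau$ agree on overlaps.

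By Lemma \ref{lem:path}, the terms with $m\ge1$ add up to at most $C\tau V(y,\tau)^{-1}e^{-cd(x,y)/\sqrt\tau}$. The term with $m=0$ vanishes unless $d(x,y)\le C\sqrt\tau$. In that term, the polynomial of Lemma \ref{lem:step} (iii), multiplied by $z^j$, has degree less than $k$, and the rest is bounded by $C\tau/V(y,\tau)$. Cauchy's estimates now give \eqref{res1}. Using \eqref{DX}, \eqref{expdiff} and the bound for $F-F^0$, we obtain \eqref{res2} in the same way.
\end{proof}

\subsection{Separation of the high frequencies}

Let $\vartheta\in(\pi/2,\pi)$ satisfy $\cos\vartheta=-\theta$. For $0<\lambda_0\le\lambda_1$, let $\Gamma(\lambda_0)$ be the following contour. It runs along a ray from $\lambda_1e^{-i\vartheta}$ to $\lambda_0e^{-i\vartheta}$, then counterclockwise along $|\lambda|=\lambda_0$, and then along a ray from $\lambda_0e^{i\vartheta}$ to $\lambda_1e^{i\vartheta}$. Define
\begin{equation}\label{Kj}
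K_j(t;x,y)=\frac{(-1)^k}{2\pi i\,t^k}\int_{\Gamma(\lambda_0)}e^{\lambda t}\,\pa_\lambda^k(\lambda^jR)(\lambda;x,y)\,d\lambda,\qquad j=0,1,2.
\end{equation}
These kernels are real and do not depend on $\lambda_0$. If $R$ is replaced by $R^0$ and the rays are extended to infinity, the same formula gives $\pa_t^jh$.

Differentiating $R(\lambda)(\lambda^2\omega+\lambda a-\Delta)=I$ in $\lambda$, we find
\begin{equation}\label{eqK}
\Delta_yK_0=\omega(y)K_2+a(y)K_1
\end{equation}
in the sense of distributions. Let $\Gamma_\infty$ consist of the two vertical half-lines which continue $\Gamma(\lambda_0)$ from its endpoints. On $\Gamma_\infty$ we have $\re\lambda=-\theta\lambda_1$.

\begin{lemma}\label{lem:high}
For $g\in L^2(Y)$ and $j=0,1$,
\begin{equation}\label{high}
\pa_t^j\cD(t)g-\int K_j(t;\cdot,y)g(y)\,dy=\frac{(-1)^k}{2\pi i\,t^k}\int_{\Gamma_\infty}e^{\lambda t}\pa_\lambda^k(\lambda^j\cT(\lambda))g\,d\lambda
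\end{equation}
weakly in $\mathcal H$. The $L^2(Y^*)$ norm of \eqref{high} is at most
$C\beta^{k+2}(\kappa t)^{-k}\kappa^{j-1}e^{-c\kappa t}\|g\|_{L^2}$.
\end{lemma}
\begin{proof}
Let $\Pi=\{-\kappa/4<\re\lambda\le\kappa,\ |\im\lambda|\ge\lambda_1/2\}$. In $\Pi$ we have $\|\lambda\cT(\lambda)\|\le C/\kappa$ by \eqref{T.bound}, and $|2\lambda+b|\le C\beta|\lambda|$. Put $\lambda'=\kappa+i\im\lambda$. The identity
\[
\cT(\lambda)=\cT(\lambda')+(\lambda'-\lambda)\cT(\lambda)(\lambda+\lambda'+b)\cT(\lambda')
\]
gives $\|\cT(\lambda)g\|\le C\beta\|\cT(\lambda')g\|$.

The function $\lambda'\cT(\lambda')g$ is the Laplace transform of $u'$, where $u''+bu'+\mathcal Au=0$ with data $(0,g)$. Since $\|u'(s)\|\le\|g\|$, Plancherel's theorem yields
\begin{equation}\label{planch}
\int_\R\|\lambda'\cT(\lambda')g\|^2\,d(\im\lambda')\le\frac\pi\kappa\|g\|^2\qquad(g\in\mathcal H).
\end{equation}

From $\cT'=-\cT(2\lambda+b)\cT$ we see by induction that $\pa_\lambda^l\cT=\cT M_l\cT$ for $l\ge1$, with $\|M_l\|\le C\beta^l\kappa^{1-l}|\lambda|$. Also $\cT(\lambda)^*=\cT(\bar\lambda)$. Consequently, for $\lambda\in\Pi$ and $\phi\in\mathcal H$,
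\[
\big|\big(\pa_\lambda^k(\lambda^j\cT(\lambda))g,\phi\big)\big|
\le C\beta^{k+2}\kappa^{j-k}\,\|\lambda'\cT(\lambda')g\|\,\|\bar\lambda'\cT(\bar\lambda')\phi\|.
\]
By \eqref{planch}, the right-hand side is integrable in $\im\lambda$. Hence the Laplace inversion formula for $t^k\pa_t^j\cD(t)g$ on the line $\re\lambda=\kappa$ converges absolutely in the weak sense. We may move the line to $\Gamma(\lambda_0)\cup\Gamma_\infty$, because the horizontal contributions vanish along a sequence of heights. This gives \eqref{high} and the stated bound.
\end{proof}

\section{Comparison with the heat kernel}\label{sec:comp}

\subsection{Contribution of one path}

Let $\kappa\tau\ge1/\ep_0$, $n\ge1$ and $\zeta=re^{i\vartheta}$. For a path $X$ with $m\ge1$ steps, put
\[
\psi(z)=nz+\Phi_X(z),\qquad I_j(X)=\frac1{2\pi i}\int_{\bar\zeta}^{\zeta}z^je^{\psi(z)}\,dz,\qquad n_X=-\Phi_X'(0),
\]
where the integral is taken inside the disc $|z|<8r$. By Lemma \ref{lem:step}, the number $n_X$ is the same for $\Phi_X$ and $\Phi_X^0$, and
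\begin{equation}\label{nX}
c_1m\le n_X\le C(m+1).
\end{equation}

\begin{lemma}\label{lem:saddle}
There exist $\delta_0\in(0,1/2)$ and $n_0\ge1$ such that the following hold for $n\ge n_0$ and $j=0,1,2$.
\begin{itemize}
\item[\rm(i)] If $|n-n_X|\le\delta_0n$, then $m\le Cn$, the numbers $I_0$ and $I_0^0$ are positive, and
\[
|I_j|\le CI_0,\qquad |I_j^0|\le CI_0^0,\qquad |\log(I_0/I_0^0)|\le CD_X.
\]
\item[\rm(ii)] If $|n-n_X|>\delta_0n$, then
\[
|I_j|+|I_j^0|\le Ce^{-c(n+m)},\qquad |I_0-I_0^0|\le CD_Xe^{-c(n+m)}.
\]
\end{itemize}
\end{lemma}
We call $X$ \emph{typical} in case (i).

\begin{proof}
For real $s$ with $|s|\le\theta r$, let $P_s$ be the polygon with vertices $\bar\zeta$, $s-i\im\zeta$, $s+i\im\zeta$ and $\zeta$. Its horizontal sides lie in $\cS$. So \eqref{Phi} gives
\begin{equation}\label{horiz}
\re\psi\le ns-c_1m+C\quad\text{on the horizontal sides of }P_s.
\end{equation}
In $|z|\le4r$ we have $\re\psi''\ge c_1m-C$ and $|\psi''|+|\psi'''|\le C(m+1)$. Moreover, $\psi(0)=0$ and $\psi'(0)=n-n_X$. All of this also holds for $\psi^0$.

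(i) By \eqref{nX}, $m\asymp n$ for large $n$, with constants independent of $\delta_0$. Thus $\re\psi''\ge cn$. If $\delta_0$ is small, then $\psi$ attains its minimum over $[-r,r]$ at a critical point $s_*$ with
\[
|s_*|\le C\delta_0\le\theta r,\qquad \psi(s_*)\ge-C\delta_0^2n.
\]
We fix $\delta_0$ so small that \eqref{horiz} gives $\re\psi\le\psi(s_*)-cn+C$ on the horizontal sides of $P_{s_*}$. On the vertical side,
\begin{gather*}
\re\psi(s_*+i\eta)\le\psi(s_*)-cn\eta^2,\\
\psi(s_*+i\eta)=\psi(s_*)-\tfrac12\psi''(s_*)\eta^2+O(n|\eta|^3).
\end{gather*}
After the substitution $\eta=\eta'/\sqrt n$, we obtain
\[
I_0=(2\pi\psi''(s_*))^{-1/2}e^{\psi(s_*)}(1+o(1))\qquad(n\to\infty),
\]
uniformly in $X$. Since $I_0$ is real, for $n\ge n_0$ we have
\begin{equation}\label{llt}
I_0\asymp n^{-1/2}e^{\psi(s_*)},\qquad \int_{P_{s_*}}|e^{\psi}|\,|dz|\le CI_0.
\end{equation}
This proves the positivity and the bound for $I_j$. The same argument applies to $\psi^0$.

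The minima of $\psi$ and $\psi^0$ differ by at most $D_X$, so \eqref{llt} gives $|\log(I_0/I_0^0)|\le C+D_X$. If $D_X\le1$, we integrate both $e^\psi$ and $e^{\psi^0}$ over the polygon chosen for $\psi^0$. This gives $|I_0-I_0^0|\le CD_XI_0^0$. The two estimates together prove (i).

(ii) Now $\delta_0$ is fixed, and \eqref{nX} gives $|n-n_X|\ge c(n+m+1)$. Let $s=s_0\operatorname{sgn}(n_X-n)$ with a small constant $s_0>0$. Then
\[
\psi(s)\le-s_0|n-n_X|+Cs_0^2(m+1)\le-c(n+m).
\]
On the vertical side of $P_s$ we have $\re\psi\le\psi(s)+C$. On the horizontal sides, \eqref{horiz} gives $\re\psi\le C-c(n+m)$. This is immediate if $s<0$. If $s>0$, it follows from $n<n_X\le C(m+1)$ and the smallness of $s_0$. The same polygon serves for $\psi^0$, and \eqref{expdiff} completes the proof.
\end{proof}

\subsection{Summation over paths}

\begin{proposition}\label{prop:key}
If $c_0$ is small enough, then for $(x,y)\in\Lambda_t$ with $y\in Y$, the kernel $K_0$ satisfies \eqref{K.gauss} and
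\[
|\log(K_0/h)|\le C\cE,\qquad |K_j|\le C(\sigma/t)^jK_0\quad(j=1,2),\qquad |\pa_th|\le C(\sigma/t)h.
\]
\end{proposition}
\begin{proof}
{\bf Step 1: choice of the scale.}
Let $A\ge n_0$ be a large constant, to be fixed before $c_0$. We write $C_A$ for constants which depend on $A$. Choose $\tau\in2^{\mathbb Z}$ such that $n=t/\tau$ satisfies $A\sigma\le n<2A\sigma$, and put
\[
\ep=\frac1{\kappa\tau}=\frac n{\kappa t}.
\]
On $\Lambda_t$ we have $t\ge1/c_0$, and hence $\kappa t\ge cc_0^{\alpha-1}$ by \eqref{kappa}. By \eqref{dist},
\[
d(x,y)^2\le C\frac{|x-y|^2}{(|x-y|+\lr{y})^\alpha}\le Cc_0^{2-\alpha}\kappa t^2 .
\]
Therefore $\ep\le CAc_0^{1-\alpha}$, which can be made as small as we wish by the choice of $c_0$. In particular we may assume $\ep\le\ep_0$ and $\kappa t\ge1$. We use the contour $\Gamma(r/\tau)$ in \eqref{Kj}.

{\bf Step 2: only typical paths matter.}
Put
\[
J_j=\tau^{-1}\sum_{m\ge1}\int_{\{X\text{ typical}\}}I_j(X)\,d\pi_m(X),
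\]
and define $J_j^0$ in the same way. We claim that
\begin{gather}
|\tau^jK_j-J_j|+|\tau^j\pa_t^jh-J_j^0|\le\frac{Ce^{-cn}}{V(y,\tau)},\label{neg1}\\
|(K_0-J_0)-(h-J_0^0)|\le C_A\cE\,\frac{e^{-cn}}{V(y,\tau)},\label{neg2}
\end{gather}
where $c$ and $C$ do not depend on $A$. Note that $\rho(y,\tau)^\alpha/\tau\le C_A\cE$.

\emph{The rays.} Write $|\lambda|=\nu/\tau$ with $\nu\ge r$. By \eqref{res1} and Lemma \ref{lem:geo} (iii), the contribution of the rays to \eqref{neg1} is at most
\[
\frac{C}{V(y,\tau)}\int_r^\infty\nu^Ce^{-\theta\nu n}\,d\nu .
\]
By \eqref{res2}, the parts with $|\lambda|\le\lambda_1$ contribute to \eqref{neg2} the same quantity times $C_A\cE$.

The parts with $|\lambda|>\lambda_1$ occur only in $h$. They contribute at most $Ce^{-\theta\lambda_1t/2}/V(y,\tau)$, and $e^{-\theta\lambda_1t/2}\le e^{-cn}e^{-c\kappa t}$. Moreover $\cE\ge\lr{y}^\alpha/t\ge c/(\beta\kappa t)$, so \eqref{kappa} gives $e^{-c\kappa t}\le C\cE$.

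\emph{The arc.} Put $\lambda=z/\tau$ and insert \eqref{expansion}, which converges uniformly near the arc. In the term $m=0$, only the function $F$ of Lemma \ref{lem:step} (iii) survives the differentiation. We move the arc to the chord $\re z=-\theta r$. The bounds for $F$ and $F-F^0$ then give \eqref{neg1} and \eqref{neg2} for this term.

For $m\ge1$, integration by parts gives
\[
\frac{(-1)^k}{2\pi i\,n^k}\int_{\bar\zeta}^\zeta e^{nz}\pa_z^k\big(z^je^{\Phi_X}\big)\,dz=I_j(X)+O(e^{-\theta rn-c_1m}).
\]
The boundary terms are estimated by \eqref{Phi} and Cauchy's inequality near $\zeta$ and $\bar\zeta$. By \eqref{expdiff}, the difference of the boundary terms for $\Phi_X$ and $\Phi_X^0$ carries the extra factor $D_X$. Non-typical paths obey bounds of the same form, by Lemma \ref{lem:saddle} (ii). We sum over $m$, using \eqref{DX} and the bound $C\tau/V(y,\tau)$ for the mass of $\pi_m$. This proves \eqref{neg1} and \eqref{neg2}.

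{\bf Step 3: conclusion.}
By \eqref{h.gauss} and Lemma \ref{lem:geo} (iii),
\[
V(y,\tau)^{-1}\le Cn^Ne^{Cn/A}h.
\]
We fix $A$ so large that the right-hand side of \eqref{neg1} is at most $\frac14e^{-c_2n}h$, with a constant $c_2>0$. Then $J_0^0\asymp h$, and $|\pa_th|\le Ch/\tau$ by Lemma \ref{lem:saddle} (i).

For typical paths we have $m\le Cn$. Also $n^2\tau=nt\le2A(t+d(x,y)^2)$ and $d(x,y)^{2/(2-\alpha)}\le C(\lr{x}+\lr{y})$. Hence \eqref{DX} yields
\[
D_X\le D:=\min\{C\ep n,\,C_A\cE\}.
\]
Since all $I_0$ and $I_0^0$ are positive, Lemma \ref{lem:saddle} (i) implies
\[
|\log(J_0/J_0^0)|\le CD,\qquad |J_j|\le CJ_0.
\]
Choose $c_0$ so small that $CD\le c_2n$. Then the right-hand side of \eqref{neg1} is at most $J_0/3$. It follows that
\begin{equation}\label{almost}
K_0\asymp J_0>0,\qquad |K_j|\le C\tau^{-j}K_0,\qquad |\log(K_0/h)|\le C+CD .
\end{equation}
If $\cE\le1$, then \eqref{neg2} gives in addition $|K_0-h|\le|J_0-J_0^0|+C_A\cE h\le C_A\cE h$. Together with \eqref{almost}, this proves $|\log(K_0/h)|\le C_A\cE$ in all cases.

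Finally, $D\le2CA\ep\,\sigma$. After decreasing $c_0$ once more, \eqref{almost} and \eqref{h.gauss} give \eqref{K.gauss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $(x,y)\in\Lambda_t$ with $y\in Y_i$, let $K$ and $\widetilde K$ be the kernels $K_0$ and $K_1$ constructed for $Y_i$. Set them equal to zero outside $\Lambda_t$. Assertion (i) follows from Proposition \ref{prop:key}.

To prove (ii), we fix $Y=Y_i$ and show that for $g\in L^2(Y)$ and $j=0,1$,
\begin{equation}\label{shell}
\Big\|\pa_t^j\cD(t)g-\int1_{\Lambda_t}K_j\,g\,dy\Big\|_{L^2}\le C\kappa^{j-1}e^{-c\kappa t}\|g\|_{L^2}.
\end{equation}
The function on the left is supported in $Y^*$.

If $g$ is supported in $\{\lr{y}^\alpha>c_0t\}$ and is not zero, then $\kappa t\le C$, and \eqref{shell} follows from \eqref{repr}. So let $g$ be supported in $\{\lr{y}^\alpha\le c_0t\}$. Then $\kappa t\ge1$, and by \eqref{kappa} the powers of $\beta$ in Lemma \ref{lem:high} are absorbed by the exponential. It remains to estimate the part of $K_j$ with $|x-y|>c_0t$.

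In that region \eqref{dist} gives $\sqrt\kappa\,d(x,y)\ge c\kappa t$. Use the contour $\Gamma(\delta_1\kappa)$ with a small constant $\delta_1$. On the arc, the factor $e^{-c\sqrt{\delta_1\kappa}\,d(x,y)}$ from \eqref{res1} dominates $e^{\delta_1\kappa t}$. On the rays, $|e^{\lambda t}|\le e^{-\theta\delta_1\kappa t}$. Hence
\begin{equation}\label{outside}
|K_j(t;x,y)|\le C\kappa^je^{-c\kappa t}\,\frac{e^{-c\sqrt\kappa\,d(x,y)}}{V(y,1/\kappa)}\qquad(|x-y|>c_0t).
\end{equation}
By volume doubling and Schur's test, the last fraction is the $\mu$-kernel of a bounded operator on $L^2_{d\mu}$. Since $a\ge\kappa$ on $Y^*$, this proves \eqref{shell}.

Apply \eqref{shell} to $1_Y(u_1+au_0)$ with $j=0$, and to $1_Yu_0$ with $j=1$. Passing to the measure $\mu$ costs only powers of $\beta$, because $\kappa\le a\le\beta\kappa$ on $Y^*$. The sets $Y_i^*$ have bounded overlap. Summing the squares over $i$ and using \eqref{repr} and \eqref{kappa}, we obtain \eqref{w.L2}.
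\end{proof}

\section{Application to $L^p$-$L^q$ estimates}\label{sec:Lp}

\begin{proof}[Proof of Corollary \ref{cor:LpLq}]
By \eqref{K.gauss}, \eqref{h.gauss} and Lemma \ref{lem:geo} (iii), there is $C_1\ge1$ such that
\[
\sigma^3(K+h)(t;x,y)\le Ch(C_1t;x,y).
\]
Outside $\Lambda_t$ we have $\cE\ge c$. This is clear if $\lr{y}^\alpha>c_0t$. If $|x-y|>c_0t$, it follows from $\cE\ge c|x-y|^2/t^2$, which is a consequence of \eqref{dist}. Hence \eqref{K.ratio} gives
\[
|K-h|\le C\min\{1,\cE\}(K+h)
\]
everywhere. By \eqref{dist} we also have $\cE\le C\sigma^3\rho(y,t)^\alpha/t$. On $\Lambda_t$ we have $(ta(y))^{-1}\le C\gamma_t(y)$. Therefore
\[
|K-h|+a(y)^{-1}|\widetilde K|\le C\gamma_t(y)\,h(C_1t;x,y).
\]
Inserting this in \eqref{decomp} gives \eqref{domination}.

If $N\ge2$ or $\alpha=0$, then $V(y,t)\ge t^{\frac{N-\alpha}{2-\alpha}}$. So $e^{tL}$ maps $L^1_{d\mu}$ to $L^\infty$ with norm at most $Ct^{-\frac{N-\alpha}{2-\alpha}}$. It is also a contraction on every $L^p_{d\mu}$. Interpolation gives the remaining assertions.
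\end{proof}

\section{Application to pointwise diffusion phenomena}\label{sec:point}

In this section the data are regular and supported in $B(0,R_0)$, and constants may depend on them. For large $t$ only the set $Y_0$ is involved, and $\kappa\asymp t^{-\alpha}$.

By regularity, $\pa_t^ju\in C([0,\infty);L^2)$ for $j\le N+2$. Iterating the equation $\Delta\pa_t^ju=\pa_t^{j+2}u+a\pa_t^{j+1}u$ with elliptic $L^p$ estimates shows that $u$ is continuous. It therefore suffices to prove our inequalities for almost every $x$.

\subsection{Uniform estimate for the remainder}

\begin{lemma}\label{lem:winf}
For large $t$, the function $w(t)$ is supported in $\{|x|\le2t\}$ and satisfies $\|w(t)\|_{L^\infty}\le Ce^{-ct^{1-\alpha}}$.
\end{lemma}
\begin{proof}
The support property follows from \eqref{decomp}. By \eqref{outside}, the parts of $K_0$ and $K_1$ outside $\Lambda_t$ satisfy the required bound. By \eqref{high}, it remains to estimate
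\begin{equation}\label{Wint}
\int_{\Gamma_\infty}e^{\lambda t}\pa_\lambda^k\big[\cT(\lambda)g_0\big]\,d\lambda,\qquad\text{where } g_j=u_{j+1}+(\lambda+a)u_j.
\end{equation}
The definition of $u_j$ gives $(\lambda^2+\lambda a-\Delta)u_j=\lambda g_j-g_{j+1}$. Hence
\[
\cT(\lambda)g_0=\sum_{j=0}^{N+1}\lambda^{-j-1}u_j+\lambda^{-N-2}\phi,\qquad \phi=\cT(\lambda)g_{N+2}.
\]
For $\lambda$ in the set $\Pi$ from the proof of Lemma \ref{lem:high}, \eqref{T.bound} gives $\|\phi\|_{\mathcal H}\le C\kappa^{-2}$. In $Y_0^*$ we have $\Delta\phi=(\lambda^2+\lambda a)\phi-g_{N+2}$. The local boundedness estimate on balls of radius $(1+|\lambda|)^{-1}$ yields
\[
\|\phi\|_{L^\infty(B(0,2t))}\le C\kappa^{-2}(1+|\lambda|)^{N/2}+C(1+|\lambda|).
\]
We apply Cauchy's estimates on discs of radius $c\kappa$. They show that on $\Gamma_\infty$,
\[
\big\|\pa_\lambda^k[\cT(\lambda)g_0]\big\|_{L^\infty(B(0,2t))}\le Ct^C(1+|\lambda|)^{-2}.
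\]
Thus \eqref{Wint} is $O(t^Ce^{-\theta\lambda_1t})$, and $\lambda_1t\asymp t^{1-\alpha}$.
\end{proof}

\subsection{Positivity and ratio asymptotics}

\begin{proof}[Proof of Theorem \ref{thm:point} {\rm(i)} and {\rm(ii)}]
For $|y|\le R_0$ and large $t$,
\begin{gather*}
V(y,t)\asymp t^{\frac{N-\alpha}{2-\alpha}},\qquad \sigma\asymp1+\frac{|x|^{2-\alpha}}t,\qquad \gamma_t(y)\asymp t^{-\frac{2(1-\alpha)}{2-\alpha}},\\
\cE\asymp\cE_0:=t^{-\frac{2(1-\alpha)}{2-\alpha}}+\frac{|x|^{4-\alpha}}{t^3}.
\end{gather*}
Assertion (i) follows from \eqref{domination}, \eqref{h.gauss} and Lemma \ref{lem:winf}, since $|x|^{2-\alpha}/t\le Ct^{1-\alpha}$ on the support of $w(t)$.

Let $M>0$, and let $\eta>0$ be small. Take $\delta$ small and $t_*$ large, depending on $\eta$. Then for $t\ge t_*$, $|x|\le\delta t$ and $|y|\le1/\eta$, we have $(x,y)\in\Lambda_t$, $y\in Y_0$ and $\sigma/t\le\eta^2$. By \eqref{eqK}, the identity $\Delta_yh=a\pa_th$ and Proposition \ref{prop:key},
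\[
|\Delta_yK|\le C\eta^2K,\qquad |\Delta_yh|\le C\eta^2h\qquad\text{in }|y|<1/\eta.
\]
Both functions are positive. Harnack's inequality and the interior gradient estimate \cite{GT} give
\[
|\nabla_y\log K|+|\nabla_y\log h|\le C\eta\qquad\text{in }|y|<1/(2\eta).
\]
Hence, if $\eta$ is small enough,
\begin{align*}
u(x,t)-w(x,t)&=(M+O(\eta))K(t;x,0),\\
v(x,t)&=(M+O(\eta))h(t;x,0).
\end{align*}
We fix $\eta$ so that both error terms $O(\eta)$ are at most $M/4$ in absolute value.

Since $|x|^{2-\alpha}/t\le\delta^{2-\alpha}t^{1-\alpha}$, we may decrease $\delta$ and increase $t_*$ so that Lemma \ref{lem:winf}, \eqref{K.gauss} and \eqref{h.gauss} give
\[
|w(x,t)|\le t^{-1}\min\{K(t;x,0),h(t;x,0)\}.
\]
For large $t_*$ we conclude that
\begin{equation}\label{uv}
u(x,t)\asymp K(t;x,0),\qquad v(x,t)\asymp h(t;x,0)\qquad(|x|\le\delta t,\ t\ge t_*).
\end{equation}
This proves \eqref{u.lower} and $|\log(u/v)|\le C+C\cE_0$.

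If $\cE_0\le1$, then \eqref{decomp} and \eqref{K.ratio} also give
\[
|u-v|\le C\Big(\cE_0+\frac\sigma t+\frac1t\Big)h(t;x,0)\le C\cE_0\,v.
\]
The two estimates together prove \eqref{u.ratio}.
\end{proof}

\subsection{Optimality of the range}

\begin{proof}[Proof of Theorem \ref{thm:point} {\rm(iii)}]
Put
\[
P=\frac{|x|^{2-\alpha}}t,\qquad E=\frac{|x|^{4-\alpha}}{t^3}=P\,\frac{|x|^2}{t^2}.
\]
If $P$ is bounded, so is $E$, and the assertion follows from \eqref{u.ratio}. We may therefore assume that $P$, and hence $|x|$, is large. We compare the Laplace transforms at $\lambda=P/t\le1$.

{\bf Step 1: the heat kernel.}
Let $J=R^0(\lambda;x,0)=\int_0^\infty e^{-\lambda s}h(s;x,0)\,ds$. By \eqref{h.gauss},
\[
J\ge\frac{ct}{V(0,t)}e^{-CP},\qquad
e^{-\lambda s}h(s;x,0)\le\frac{C(1+t/s)^N}{V(0,t)}\exp\Big(-P\Big(\frac st+\frac{ct}s\Big)\Big).
\]
Hence there is a constant $A_1\ge1$ such that the interval $\mathcal I=[t/A_1,A_1t]$ carries at least half of $J$. If $\delta'\le\delta/A_1$, then \eqref{uv} gives
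\begin{equation}\label{vLap}
\int_{\mathcal I}e^{-\lambda s}v(x,s)\,ds\ge cJ.
\end{equation}

{\bf Step 2: the damped wave.}
Let $R_1$ be the Green function of $\lambda^2+\lambda a-\Delta$. The proof of \eqref{expansion} is valid for $\omega\equiv1$. We use it with $z=r$ and $\tau=r/\lambda=r|x|^{2-\alpha}P^{-2}$, for $|y|\le R_0$.

For $x'\in B(x,|x|/2)$ we have $\ell(x',\tau)\le C|x|/P$. So every path makes at least $cP$ steps whose balls lie in $B(x,|x|/2)$. In each of these steps,
\[
\mathsf S\ge\ep'\mathsf T,\qquad \ep'=c\,\frac{|x|^\alpha}\tau\asymp\frac{|x|^2}{t^2},
\]
and $\ep'\le1$ if $\delta'$ is small. By Lemma \ref{lem:step} (ii),
\[
q(r)\le q^0(r+\ep'r^2)\le e^{-c\ep'}q^0(r).
\]
All other factors satisfy $q\le q^0$. Therefore $R_1(x,y)\le e^{-cE}R^0(\lambda;x,y)$. By Harnack's inequality in $B(0,2R_0)$, we have $R^0(\lambda;x,y)\le CJ$. Consequently,
\begin{equation}\label{uLap}
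\int_0^\infty e^{-\lambda s}u(x,s)\,ds=\int R_1(x,y)\big(u_1+(\lambda+a)u_0\big)\,dy\le Ce^{-cE}J.
\end{equation}

{\bf Step 3: conclusion.}
For $s\ge|x|/\delta$ we have $u(x,s)>0$ by (ii). For $s<|x|/\delta$, finite propagation and (i) give $|u(x,s)|\le Ce^{-c\delta|x|^{1-\alpha}}$.

Now $E\le P\le\delta'|x|^{1-\alpha}$ and $t\le|x|^2$. If $\delta'$ is small, the lower bound for $J$ shows that the times $s<|x|/\delta$ contribute at most $Ce^{-E}J$ in absolute value to \eqref{uLap}. Thus, by \eqref{vLap},
\[
\int_{\mathcal I}e^{-\lambda s}u(x,s)\,ds\le Ce^{-cE}\int_{\mathcal I}e^{-\lambda s}v(x,s)\,ds.
\]
Since $v(x,\cdot)$ is positive on $\mathcal I$, the assertion follows.
\end{proof}

\end{document}
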